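# Analytic cyclic homology is rigid cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the analytic cyclic homology of a finitely generated commutative algebra in characteristic $p$ is its rigid cohomology, made 2-periodic. There is no restriction on the dimension, the singularities or $p$. This settles the comparison problem left open by Cortiñas–Meyer–Mukherjee and Meyer–Mukherjee, who treated smooth curves. The main step is a Frobenius descent theorem for the radius of convergence of cyclic chains.

## 1. Introduction

Let $V$ be a complete discrete valuation ring with uniformiser $\pi$, residue field $k$ of characteristic $p>0$, and fraction field $F$ of characteristic $0$. Analytic cyclic homology $\mathrm{HA}_*$ was constructed for dagger $V$-algebras in [CMM] and for $k$-algebras in [MM1]. Its stated purpose is to extend Berthelot's rigid cohomology to noncommutative algebras. Whether it agrees with rigid cohomology on commutative algebras was left open.

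### Previous results

To my knowledge, the best previous results are the following.

* Cortiñas, Cuntz, Meyer and Tamme identified rigid cohomology with the *periodic* cyclic homology $\mathrm{HP}$ of suitable dagger liftings [CCMT1].
* Meyer and Mukherjee proved that $\mathrm{HA}_*(A)$ is the *analytic* cyclic homology of any dagger lifting of $A$ that is fine mod $\pi$ [MM1].
* The comparison of $\mathrm{HA}$ with rigid cohomology was proved for smooth affine curves [CMM, MM1]. Formal properties give further examples, such as affine spaces and tori.

The introductions of [CMM] and [MM1] both state that higher dimensions remain unresolved. In [MM2], the comparison of $\mathrm{HA}$ with $\mathrm{HP}$ is called "a key open question". Over $\mathbb C$, Khalkhali proved that entire and periodic cyclic cohomology agree for Banach algebras of finite bimodule dimension [Kh]. The direct analogue for dagger algebras is false [MM2].

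### New results

**Theorem A.** *For every finitely generated commutative unital $k$-algebra $A$, there are natural isomorphisms*
$$\mathrm{HA}_i(A)\cong\bigoplus_{j\ge0}H^{i+2j}_{\rm rig}(\operatorname{Spec}A/F),\qquad i=0,1.$$

**Corollary.** *Let $D$ be a dagger algebra, possibly noncommutative, whose reduction $D/\pi D$ is as in Theorem A. The local cyclic homology of $D$ is the periodified rigid cohomology of $D/\pi D$. So is $\mathrm{HA}_*(D)$ if $D$ is fine mod $\pi$. In particular, $\mathrm{HA}_*(R^\dagger)\cong \mathrm{HP}_*(R^\dagger\otimes F)$ for every smooth commutative $V$-algebra $R$.*

Indeed, [MM2] and [MM1] identify the first two groups with $\mathrm{HA}_*(D/\pi D)$. The last assertion then follows from [CCMT1].

Theorem A rests on a non-archimedean replacement for Khalkhali's theorem. For a Banach $F$-algebra $\mathcal A$, let $CP(\mathcal A)=(\prod_n\Omega^n\mathcal A,\,b+B)$ be its periodic cyclic complex. Let $CP_r(\mathcal A)$ be the subcomplex of chains $(x_n)$ with $\|x_n\|r^n\to0$. Put
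$$r_*=|p|^{-1/(2p-2)}>1.$$
Analytic cyclic homology corresponds to the limit $r\uparrow r_*$, whereas Khalkhali's argument needs $r<1$.

Say that a unital Banach algebra has **type $(\nu,K)$**, where $K\ge1$, if its bar resolution has a bimodule chain endomorphism $\psi$ over the identity such that $\|\psi_n\|\le K$ for all $n$ and $\psi_n=0$ for $n>\nu$.

**Theorem B.** *For each $0<r<r_*$ there is $K(r)>1$ with the following property. If $\mathcal A$ has type $(\nu,K)$ for some $\nu$ and some $K<K(r)$, then $CP_r(\mathcal A)\to CP(\mathcal A)$ is a quasi-isomorphism.*

We cross the gap between $1$ and $r_*$ by an analogue of Dwork's trick. The complexes $CP_r$ and $CP$ are defined for any Banach cyclic module $E$ (§2). Call $E$ **$r$-regular** if $CP_r(E)\to CP(E)$ is a quasi-isomorphism. Let $E'$ be the cyclic module of $\mathbb Z/p$-invariants in the $p$-fold edgewise subdivision of $E$.

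**Theorem C.** *Let $r\ge1$, and put $r'=|p|^{1/2}r^p=r_*(r/r_*)^p$. Then $E$ is $r$-regular if and only if $E'$ is $r'$-regular.*

### Method and credits

The method comes from Bauval's Eilenberg–Zilber theorem for entire cyclic homology [Ba]. She starts from a natural equivalence of Hochschild complexes and corrects it by the perturbation lemma. The resulting series terminate, because natural operators cannot raise degrees arbitrarily. She then bounds them on the completions by tracking the letters of a word. We apply this scheme to edgewise subdivision.

The acyclic-models step follows Hood and Jones [HJ]. Kaledin's filtered edgewise subdivision, and his use of Tate cohomology for co-periodic cyclic homology [Ka], are the characteristic $p$ prototype of §3. The degree bound in §4 is the argument of Dold and Puppe [DP]. Section 5 adds estimates to formulas of Cuntz and Quillen [CQ]. The use of locally defined liftings in §7 follows [MM1].

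### Conventions

Norms are ultrametric. Algebra norms are submultiplicative, with $\|1\|\le1$ in the unital case. Tensor products of Banach spaces are completed projective tensor products. Commutators are graded, and $\mathcal A^+$ is the unitalisation of $\mathcal A$.

Banach spaces of countable type have $t$-orthogonal bases for all $t<1$ [vR, Ch. 3]. This gives the following lifting property.

**(L)** Suppose that $Y\to Z$ is a bounded map of Banach spaces and each $z\in Z$ has a preimage of norm at most $K\|z\|$. Let $K'>K$. Then any bounded map $v$ from a space of countable type to $Z$ lifts to $Y$ with norm at most $K'\|v\|$.

## 2. Cyclic modules and natural operators

### 2.1. Complexes

See [Lo] and [BHM, §1] for background. A *$q$-cyclic module* is defined like a cyclic module, except that the rotation $\tau$ of $E_n$ satisfies $\tau^{q(n+1)}=1$. The operator $\sigma=\tau^{n+1}$ commutes with all structure maps. A *pre-$q$-cyclic module* has faces and rotations only. Such a module is *Banach* if its terms are Banach spaces and its structure maps have norm at most $1$.

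On $E_n$ put $t=(-1)^n\tau$ and $N=\sum_{0\le i<q(n+1)}t^i$. Define the mixed complex
$$C_n(E)=E_n\oplus E_{n-1},\qquad b(x,y)=(bx+(1-t)y,\,-b'y),\qquad B(x,y)=(0,Nx).$$
For the cyclic module $\mathcal A^\natural_n=\mathcal A^{\otimes(n+1)}$, this is $(\Omega\mathcal A,b,B)$.

Write $C^\oplus(E)$ and $CP(E)$ for the sum and the product of the $C_n(E)$, graded by parity, with differential $b+B$. In the Banach case, $CP_r(E)$ is the completion of $C^\oplus(E)$ for the norm $\max_n r^n\|x_n\|$.

We use three standard facts.

**(F1)** If $E$ is $q$-cyclic, the inclusion $(E,b)\to(C(E),b)$ and the projection of $(E,b)$ onto the normalised complex are homotopy equivalences. Their inverses and homotopies are integer combinations of structure maps.

**(F2)** Let $\sum_{i\ge0}\varphi_i$ be a chain map between product complexes, with $\varphi_i$ of degree $2i$. It is a quasi-isomorphism if $\varphi_0$ is a quasi-isomorphism for $b$. To see this, solve degree by degree in the cone.

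**(F3)** (Perturbation.) Let $D=D_0+D_1$ be a differential, and let $h$ be an odd operator with $[D_0,h]=1$. If $u=1+[D_1,h]$ is invertible, then $hu^{-1}$ contracts $D$. Indeed, $u=[D,h]$ commutes with $D$.

### 2.2. Counting letters

Consider functors on pre-cyclic $\mathbb Z_{(p)}$-modules that are direct sums of evaluations $E\mapsto E_j$. We say that a summand $E_j$ has $j+1$ *letters*. A *natural operator* is a natural transformation between two such functors.

By Yoneda's lemma, the matrix entries of a natural operator are $\mathbb Z_{(p)}$-combinations of composites of faces and rotations. This has the following consequence.

**(N)** A natural operator never increases the number of letters. Suppose $E$ is Banach and $r\ge1$, and give each summand with $m$ letters the weight $r^m$. Then every natural operator has norm at most $1$ for the weighted maximum norm.

We call this norm the *letter norm*.

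### 2.3. Adjoining units and subdividing

The forgetful functor from cyclic to pre-cyclic modules has a left adjoint $E\mapsto E^+$, given by
$$E^+_n=\bigoplus_{\emptyset\ne S\subset\mathbb Z/(n+1)}E(S),\qquad E(S)=E_{|S|-1}.$$
Think of $E(S)$ as words with letters at the positions in $S$ and formal units elsewhere. A face merges two adjacent positions, and applies a face of $E$ if both are occupied. A degeneracy inserts an empty position. The rotation shifts $S$, and applies the rotation of $E$ if the last position is occupied.

The $q$-fold edgewise subdivision is $(\mathrm{sd}_qE)_n=E_{q(n+1)-1}$, with the same $\tau$. Its face $d_i$ merges every position congruent to $i$ modulo $n+1$ with its successor. It is pre-$q$-cyclic, and it is $q$-cyclic if $E$ is cyclic. We write $\mathrm{sd}=\mathrm{sd}_p$. Thus $E'=(\mathrm{sd}\,E)^\sigma$, with the subspace norm.

For a simplicial module $Y$, the *last block map*
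$$d_0^{(p-1)(n+1)}:(\mathrm{sd}\,Y)_n\to Y_n$$
is simplicial. It is a natural chain homotopy equivalence, by acyclic models. Indeed, both sides are evaluations in each degree, and on a standard simplex both compute the homology of a point, because $|\mathrm{sd}\,\Delta^j|\cong|\Delta^j|$ [BHM, §1].

## 3. Proof of Theorem C

For a pre-cyclic module $E$, define
$$M_{m-1}=\bigoplus_S E(S),$$
where $S\subset\mathbb Z/pm$ runs over the subsets that meet every residue class modulo $m$. We have inclusions of pre-$p$-cyclic modules
$$\mathrm{sd}\,E\subset M\subset\mathrm{sd}(E^+).$$
The first is the inclusion of the summands with $S=\mathbb Z/pm$.

In degree $n$, the normalised complex of $\mathrm{sd}(E^+)$ consists of the summands for which $S$ meets the classes $1,\dots,n$ modulo $n+1$. Those that also meet class $0$ form $M_n$. The others form $sM_{n-1}$, where $s=\tau s_{n-1}$ inserts an empty class $0$. Since $bs=1-t-sb'$, this normalised complex is $(C(M),b)$.

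In the same way, the normalised complex of $E^+$ is $(C(E),b)$. The last block map therefore gives a natural homotopy equivalence
$$\varphi_0:(C(M),b)\to(C(E),b).$$

**Proposition 3.1.** *There are natural operators $\varphi_i$ of degree $2i$ such that $\varphi=\sum_{i\ge0}\varphi_i:C^\oplus(M)\to C^\oplus(E)$ is a chain map whose cone is naturally contractible.*

*Proof.* We solve
$$b\varphi_i=\varphi_ib-[B,\varphi_{i-1}]\quad\text{on }C_n(M)$$
by induction on $i\ge1$, and then on $n$. The earlier equations imply that the right side takes values in the $b$-cycles of degree $n+2i-1$. By Yoneda's lemma, it suffices to show that these values are boundaries when $E$ is free on one generator, say of degree $j$.

In that case $E^+$ is the linearisation of the standard cyclic $j$-simplex, whose realisation is $S^1\times\Delta^j$ [Lo, §7.1]. So $(C(E),b)$ is exact in degrees at least $2$. Only the case $(i,n)=(1,0)$ remains.

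In this case we must show that $[B,\varphi_0]$ induces the zero map $H_0C(M)\to H_1C(E)$. Consider the elements $a\in E(\{0\})\subset M_0$. They satisfy $\varphi_0a=a$. Since $\varphi_0$ is an isomorphism on $H_0$, they represent all classes in $H_0C(M)$.

Now $Ba$ is the sum of the $p$ words of length $2p$ that have the single letter $a$ at one of the positions $1,3,\dots,2p-1$. The last block map sends the last of these to $(1,a)$, and the others to the degenerate word $(a,1)$. Hence $\varphi_0Ba=B\varphi_0a$, as required.

A chain of degree $n$ in $C(M)$ or $C(E)$ has at least $n$ letters. By (N), the sum $\varphi$ is therefore finite on each summand.

Write the differential of the cone of $\varphi$ as $D_0+D_1$, where $D_0$ is the differential of the cone of $\varphi_0$. Let $h$ be a natural contraction of $D_0$ of degree $1$. The natural operator $[D_1,h]$ raises degrees by at least $2$, so it is locally nilpotent by (N). Now (F3) gives a natural contraction. ∎

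**Proposition 3.2.** *For $Q=M/\mathrm{sd}\,E$, the complex $C^\oplus(Q)$ is naturally contractible.*

*Proof.* The module $Q_{m-1}$ is the sum of the $E(S)$ over the *proper* subsets $S\subset\mathbb Z/pm$ that meet every class modulo $m$.

The stabiliser $G_S\subset\mathbb Z/pm$ of such a set has order prime to $p$. Otherwise it would contain the subgroup generated by $m$. Then $S$ would be a union of classes modulo $m$, and hence all of $\mathbb Z/pm$.

Choose one set $S$ in each translation orbit. Let $e$ act on $Q_{m-1}$ as $1/|G_S|$ on the chosen summands and as zero on the others. This is a natural operator, and $\sum_{i=1}^{pm}t^iet^{-i}=1$. Put
$$e'=-\sum_{0\le j<i\le pm}t^jet^{-i}.$$
Telescoping gives
$$eN+(1-t)e'=1,\qquad Ne+e'(1-t)=1.$$

Write $b+B=D_0+D_1$, where $D_0$ consists of the maps $1-t$ and $N$, and $D_1$ consists of the faces. The displayed identities show that $e$ and $e'$ form a contraction $h$ of $D_0$ that preserves $m$. Since $[D_1,h]$ lowers $m$, it is locally nilpotent. Apply (F3). ∎

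*Proof of Theorem C.* Let $E$ be Banach cyclic and $r\ge1$. By (N), the map $\varphi$ and both contractions extend to the completions for the letter norm. The sequence
$$0\to C^\oplus(\mathrm{sd}\,E)\to C^\oplus(M)\to C^\oplus(Q)\to0$$
splits isometrically as a sequence of graded spaces, so it stays exact after completion.

The completion of $C^\oplus(E)$ is $CP_r(E)$. The completion of $C^\oplus(\mathrm{sd}\,E)$ is $CP_{r^p}(\mathrm{sd}\,E)$, because its chains of degree $n$ have $pn$ or $p(n+1)$ letters. Hence the top arrow of the commutative square
$$\begin{array}{ccc}CP_{r^p}(\mathrm{sd}\,E)&\xrightarrow{\ \varphi\ }&CP_r(E)\\ \downarrow&&\downarrow\\ CP(\mathrm{sd}\,E)&\xrightarrow{\ \varphi\ }&CP(E)\end{array}$$
is a quasi-isomorphism.

On the subcomplex $(\mathrm{sd}\,E,b)$, the map $\varphi_0$ is the last block map of $E$. So the bottom arrow is a quasi-isomorphism by (F1) and (F2). Thus $E$ is $r$-regular exactly when the left arrow is a quasi-isomorphism.

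The idempotent $\frac1p\sum_{j<p}\sigma^j$ has norm at most $|p|^{-1}$ in every degree. It gives a splitting $\mathrm{sd}\,E=E'\oplus E''$, and hence a splitting of both complexes on the left.

On $C(E'')$ we have $B=0$. Define $B_0(x,y)=(0,\sum_{i=0}^nt^ix)$ in degree $n$. Then $[b,B_0]=1-\sigma$, and on $E''$ this has the uniformly bounded inverse $-\frac1p\sum_{j<p}j\sigma^j$. So both complexes associated with $E''$ are contractible.

On $C(E')$ the differential is $b+pB'$, where $B'$ is the Connes operator of the cyclic module $E'$. Multiply chains of degree $n$ by $p^{-\lfloor n/2\rfloor}$. The differential becomes $b+B'$ on odd chains and $p(b+B')$ on even chains. The factor $p$ changes neither cycles nor boundaries. The radius $r^p$ becomes $|p|^{1/2}r^p=r'$. Hence the left arrow is a quasi-isomorphism exactly when $E'$ is $r'$-regular. ∎

## 4. Proof of Theorem B

The first lemma is essentially Khalkhali's argument.

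**Lemma 4.1.** *Let $E$ be Banach cyclic. Suppose $h$ is an operator of degree $1$ on $C(E)$, of norm at most $K$ in every degree, with $[b,h]=1$ in all large degrees. If $Kr^2<1$, then $E$ is $r$-regular.*

*Proof.* The operator $u=1+[B,h]$ is invertible on $CP(E)$ because $[B,h]$ raises degrees. It is invertible on $CP_r(E)$ because $\|[B,h]\|\le Kr^2<1$ there. So $u$ is invertible on the quotient $CP(E)/CP_r(E)$. On this quotient $u=[b+B,h]$, so the quotient is acyclic. ∎

**Lemma 4.2.** *Let $\mathcal A$ have type $(\nu,K)$, and put $E=(\mathrm{sd}_q\mathcal A^\natural)^\sigma$. There is an operator $h$ of degree $1$ on $C(E)$ with $\|h\|\le K^q$ and $[b,h]=1$ in degrees greater than $q\nu$.*

*Proof.* Let $\mathcal B_n=\mathcal A^{\otimes(n+2)}$ be the simplicial bar resolution, and let $\psi$ be as in the definition of type. Define bimodule maps $g_n:\mathcal B_n\to\mathcal B_{n+1}$ recursively by
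$$g_n(w)=1\otimes(1-\psi_n-g_{n-1}b')(w),\qquad w\in1\otimes\mathcal A^{\otimes n}\otimes1,$$
starting from $g_{-1}=0$. Then $[b',g]=1-\psi$. The ultrametric inequality gives $\|g_n\|\le K$ for all $n$.

The normalised complex is a direct summand of $(\mathcal B,b')$. Compress $\psi$ and $g$ to it, and regard the homotopy as a chain map on its tensor product with the normalised chains of $\Delta^1$. Precompose with the Alexander–Whitney map and apply the Dold–Kan correspondence.

The result is a simplicial homotopy $H:\mathcal B\otimes\mathbb Z[\Delta^1]\to\mathcal B$ between the identity and a simplicial map $\Psi$. It has two properties.

1. Its components $H_\beta:\mathcal B_n\to\mathcal B_n$, for $\beta\in\Delta^1_n$, are bimodule maps of norm at most $K$. Indeed, they are integer combinations of composites of simplicial operators with at most one factor $\psi$ or $g$.
2. The image of $\Psi_n$ lies in $\sum\alpha^*\mathcal B_m$, where $\alpha:[n]\to[m]$ runs over the monotone surjections with $m\le\nu$.

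For a Banach bimodule $L$, let $\mathrm{Tr}(L)$ be the tensor product over $\mathcal A$ of $q$ copies of $L$ arranged in a circle. This is a non-additive functor to Banach spaces with a $\mathbb Z/q$-action, and $\|\mathrm{Tr}(u)\|\le\|u\|^q$. Multiplying the last factor of each copy onto the first factor of the next identifies $\mathrm{Tr}(\mathcal B)$ with $\mathrm{sd}_q\mathcal A^\natural$, isometrically and equivariantly.

Every functor preserves simplicial homotopies. So the maps $\mathrm{Tr}(H_\beta)$ give an equivariant chain homotopy between $1$ and $\mathrm{Tr}(\Psi)$, of norm at most $K^q$.

Let $n>q\nu$. Any $q$ surjections as in property 2 have at most $q\nu$ jumps in total, so they all identify some common pair $j,j+1$. Hence $\mathrm{Tr}(\Psi_n)$ takes values in the degenerate subspace, which is closed. Our homotopy therefore contracts the normalised complex in degrees greater than $q\nu$.

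Normalisation is given by an equivariant idempotent, so it commutes with taking invariants. Restrict to the invariants and transfer the homotopy to $C(E)$ by (F1). Neither step increases the bound $K^q$. ∎

*Proof of Theorem B.* Put $r_j=r_*(r/r_*)^{p^j}$. Let $j\ge0$ be minimal with $r_j<1$, and set
$$q=p^j,\qquad K(r)=r_j^{-2/q}>1.$$
Applying $E\mapsto E'$ to $\mathcal A^\natural$ a total of $j$ times gives $(\mathrm{sd}_q\mathcal A^\natural)^\sigma$. If $K<K(r)$, this module is $r_j$-regular by Lemmas 4.1 and 4.2. Since $r_0,\dots,r_{j-1}\ge1$, we may apply Theorem C $j$ times. It follows that $\mathcal A^\natural$ is $r$-regular. ∎

## 5. Tensor algebras and the X-complex

For a Banach algebra $\mathcal C$, let $X(\mathcal C)$ be the Cuntz–Quillen complex $\mathcal C\rightleftarrows\Omega^1\mathcal C/\overline{[\mathcal C,\Omega^1\mathcal C]}$.

Given a bounded map $W\to\mathcal C$, say that $\Omega^1\mathcal C$ is *free on $W$* if $a\otimes w\otimes a'\mapsto a\,dw\,a'$ is an isomorphism $\mathcal C^+\otimes W\otimes\mathcal C^+\to\Omega^1\mathcal C$. In that case $\mathcal C$ is quasi-free and $X_1(\mathcal C)=\mathcal C^+\otimes W$.

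We use the homotopy invariance of $X$ on quasi-free algebras ([CQ, §7]; see also [CMM, §4]) in the following form.

**(H)** Suppose $\Omega^1\mathcal C$ is free, and let $\mathcal C\to\mathcal D\otimes F\langle t/\xi\rangle$ be a bounded homomorphism, where $t$ is a variable of norm $\xi>1$. Then its evaluations at $t=0$ and $t=1$ induce chain homotopic maps $X(\mathcal C)\to X(\mathcal D)$.

The homotopy is the Cartan formula. It involves only the connection that vanishes on $dW$, the homomorphism, and the operators $d/dt$ and $\int_0^1$. These operators are bounded because $\xi>1$.

For $0<\rho<1$, let $T_\rho\mathcal A$ be the completion of $\bigoplus_n\Omega^{2n}\mathcal A$ for the norm $\max_n\rho^n\|x_{2n}\|$, with the Fedosov product $x\circ y=xy-dx\,dy$. The *curvature* of a linear map $\ell:\mathcal A\to\mathcal C$ is
$$\omega_\ell(a,a')=\ell(aa')-\ell(a)\ell(a').$$

**(U)** If $\ell$ is bounded and $\|\omega_\ell\|\le\rho$, then $\ell$ extends uniquely to a bounded homomorphism $T_\rho\mathcal A\to\mathcal C$. The extension is
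$$a_0da_1\cdots da_{2n}\mapsto\ell(a_0)\,\omega_\ell(a_1,a_2)\cdots\omega_\ell(a_{2n-1},a_{2n}).$$

Since $da\,da'=aa'-a\circ a'$, the Leibniz rule shows that the derivation extending $a\mapsto1\otimes a\otimes1$ has norm at most $\rho^{-1}$. Hence $\Omega^1(T_\rho\mathcal A)$ is free on $\mathcal A$.

Consequently $X(T_\rho\mathcal A)$ is the completion of $\bigoplus_n\Omega^n\mathcal A$ with weights $\rho^{n/2}$. Its differential is [CQ, §5]
$$B-\sum_{j<n}\kappa^{2j}b\ \ \text{on }\Omega^{2n},\qquad b-(1+\kappa)d\ \ \text{on }\Omega^{2n+1}.$$
Here $\kappa=1-[b,d]$ commutes with $b$ and $d$. On $\Omega^n$ it satisfies
$$\kappa^nb=b,\qquad\kappa^{n+1}d=d,\qquad(\kappa^n-1)(\kappa^{n+1}-1)=0,\qquad B=\sum_{j=0}^n\kappa^jd.$$

Let $\Pi$ be the spectral projection of $\kappa^2$ onto its generalised eigenspace for the eigenvalue $1$. Let $c$ act as $(-1)^nn!$ on $\Omega^{2n}\oplus\Omega^{2n+1}$.

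**Lemma 5.1.** *The operator $c\Pi$ is a bounded chain map $X(T_\rho\mathcal A)\to CP_r(\mathcal A)$ if $r^2<\rho r_*^2$. The operator $c^{-1}\Pi$ is a bounded chain map in the opposite direction if $r^2>\rho r_*^2$. Their composites are homotopic to the maps that decrease the radius.*

*Proof.* On $\Omega^0$ we have $\Pi=1$. On $\Omega^n$ with $n\ge1$, put $m=n(n+1)$ and $a=\frac1m\sum_{j<m}\kappa^{2j}$. Then $(\kappa^2-1)^2a^2=0$, and $1-a=(\kappa^2-1)v$ with $v\in\frac1m\mathbb Z[\kappa]$.

It follows that $\Pi=3a^2-2a^3$, and that $v(1-a)(1+2a)$ inverts $\kappa^2-1$ on $\ker\Pi$. Both operators have norm at most $|m|^{-3}$, which is bounded by a polynomial in $n$.

On the image of $\Pi$, the operator $\kappa^2$ fixes the images of $b$ and $d$, because it is unipotent and of finite order on them. The differential of $X$ is therefore $B-nb$ on $\Pi\Omega^{2n}$ and $b-B/(n+1)$ on $\Pi\Omega^{2n+1}$. The operator $c$ conjugates this to $b+B$.

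On $\ker\Pi$, both $B$ and $\sum_{j<n}\kappa^{2j}b$ vanish, since $\kappa^2-1$ kills them. We also have
$$(b-(1+\kappa)d)^2=\kappa^2-1,\qquad[b,(1+\kappa)d]=1-\kappa^2.$$
So on $\ker\Pi$ both differentials have contractions whose norms grow at most polynomially in the degree.

Finally, Legendre's formula shows that $|n!|$ equals $r_*^{-2n}$ up to a polynomially bounded factor. Any strict decrease of the radius absorbs polynomial factors. ∎

## 6. Affinoid tubes

Write $A=P/J$ with $P=V[x_1,\dots,x_\nu]$ and $J=(\pi,f_1,\dots,f_s)$. For $\theta>1>\eta$ in $|\pi|^{\mathbb Q}$, let $\mathcal S_{\theta,\eta}$ be the completion of $F[x,y_1,\dots,y_s]$ for the Gauss norm with $\|x_i\|=\theta$ and $\|y_j\|=\eta$. Put
$$\mathrm{pr}:\mathcal S_{\theta,\eta}\to\mathcal P_{\theta,\eta}=\mathcal S_{\theta,\eta}/(y_1-f_1,\dots,y_s-f_s),$$
with the quotient norm. This is the affinoid algebra of the domain $\{|x_i|\le\theta,\ |f_j|\le\eta\}$. Let $\mathrm{DR}(\mathcal P_{\theta,\eta})=\mathcal P_{\theta,\eta}\otimes\Lambda(dx_1,\dots,dx_\nu)$ be its de Rham complex.

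Rigid cohomology is computed by the homotopy limit over $l$ of the de Rham complexes of the dagger affinoids $\{|x_i|\le1,\ |f_j|\le|\pi|^{1/l}\}$. See [CCMT2, Theorem 5.3 and its proof], which rests on [GK]. The algebras of these dagger affinoids are the inductive limits of $\mathcal P_{\theta,\eta}$ over $\theta>1$ and $\eta>|\pi|^{1/l}$. Interleaving the towers gives
$$R\Gamma_{\rm rig}(\operatorname{Spec}A/F)\simeq\operatorname*{holim}_{\eta\uparrow1}\ \varinjlim_{\theta\downarrow1}\mathrm{DR}(\mathcal P_{\theta,\eta}).\tag{6.1}$$

To apply Theorem B, we need constants that tend to $1$ as $(\theta,\eta)\to(1,1)$. The next lemma provides them without any smoothness assumption on $A$. Vectors of polynomials carry the maximum of the Gauss norms of their entries.

**Lemma 6.1.** *Let $W\subset V[z_1,\dots,z_n]^m$ be a $V[z]$-submodule whose quotient has no $\pi$-torsion. There are finitely many $g_j\in W$ with the following property. For every $K>1$ and all polyradii close enough to $(1,\dots,1)$, each $u\in FW$ can be written as $u=\sum u_jg_j$ with $u_j\in F[z]$ and $\|u_j\|\le K\|u\|$.*

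*Proof.* Homogenise using a variable $z_0$ of norm $1$. The degree $D$ part of the homogenised module corresponds isometrically to the elements of $W$ of degree at most $D$, and the quotient still has no $\pi$-torsion. So we may assume that $W$ is graded and $u$ is homogeneous, of degree $D$ say.

The module $\overline W=W/\pi W$ embeds in $k[z]^m$, and $\dim_k\overline W_D=\dim_FFW_D$. Choose a finite homogeneous universal Gröbner basis $(\bar g_j)$ of $\overline W$ [St, Ch. 1]. (The module case reduces to the ideal case: treat the basis vectors as variables and add their pairwise products to the ideal.) Lift each $\bar g_j$ to a homogeneous $g_j\in W$.

Given a polyradius, order the monomials by degree, then by norm, then lexicographically. For a homogeneous vector over $F$, define its *leading monomial* as the lexicographically largest monomial among its terms of maximal norm.

If the polyradius is close to $(1,\dots,1)$, the terms of maximal norm in each $g_j$ have unit coefficients. Then $g_j$ has the same leading monomial as $\bar g_j$.

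For each leading monomial of $\overline W_D$, choose a monomial multiple of some $g_j$ with that leading monomial. These vectors are orthogonal. Indeed, in any linear combination of them, consider the summands of maximal norm: the lexicographically largest of their leading monomials cannot cancel. By the dimension count, the chosen vectors form an orthogonal basis of $FW_D$.

Expanding $u$ in this basis gives $u=\sum u_jg_j$ with $\|u_j\|\|g_j\|\le\|u\|$. Finally, $\|g_j\|\to1$ as the polyradius tends to $(1,\dots,1)$. ∎

Let $\mu(a_0da_1\cdots da_n)=\frac1{n!}a_0\,da_1\wedge\dots\wedge da_n$. This map from noncommutative to commutative forms satisfies $\mu b=0$ and $\mu B=d\mu$.

**Proposition 6.2.** *Fix $0<r<r_*$. For all $(\theta,\eta)$ close enough to $(1,1)$, the map $\mu:CP_r(\mathcal P_{\theta,\eta})\to\mathrm{DR}(\mathcal P_{\theta,\eta})$ is a quasi-isomorphism of $\mathbb Z/2$-graded complexes.*

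*Proof.* Write $\mathcal P=\mathcal P_{\theta,\eta}$. Let $L_i=V[x,x']\otimes\Lambda^i(V^\nu)$ be the Koszul resolution of the bimodule $P$, with differential $\partial$. Give $L_i\otimes F$ the quotient seminorm coming from $F[x,y,x',y']$. Its completion is $\widehat L_i=\mathcal P\otimes\mathcal P\otimes\Lambda^i(F^\nu)$.

Let $W_i\subset V[x,y,x',y']\otimes\Lambda^i(V^\nu)$ be the preimage of the cycles in the augmented complex $L\to P$. The quotient by $W_i$ has no $\pi$-torsion, so Lemma 6.1 applies. For each resulting $g_j$, choose a polynomial vector $v_j$ over $V$ with $\partial\,\mathrm{pr}(v_j)=\mathrm{pr}(g_j)$. Then $\limsup\|v_j\|\le1$ as $(\theta,\eta)\to(1,1)$.

If $u=\sum u_jg_j$ lifts a cycle, then $\sum u_jv_j$ lifts a primitive of that cycle. Hence, given $K_1>1$, the following holds for all $(\theta,\eta)$ close to $(1,1)$. Every polynomial cycle of seminorm less than $a$ has a primitive of seminorm less than $K_1a$. At the augmentation, this holds by using the section $u\mapsto u\otimes1$.

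The same statement holds in $\widehat L$. To see this, approximate a cycle by polynomial chains. Their boundaries tend to zero, so we may correct them to polynomial cycles with the same limit. Write the limit as a series of polynomial cycles and sum their primitives.

By (L), we can now construct inductively a bimodule chain map $G$ from the bar resolution of $\mathcal P$ to $\widehat L$, over the identity, with $\|G_i\|\le K_1^{2i}$. Antisymmetrisation in the $x_i$ gives a chain map $G'$ in the other direction, of norm at most $\theta^\nu$.

The composite $G'G$ vanishes above degree $\nu$, so $\mathcal P$ has type $(\nu,\theta^\nu K_1^{2\nu})$. This constant can be made smaller than $K(r)$. Theorem B then shows that $CP_r(\mathcal P)\to CP(\mathcal P)$ is a quasi-isomorphism.

Since $\widehat L$ is a resolution by finitely generated free bimodules, $GG'$ is homotopic to the identity. So $G'$ is a homotopy equivalence of bimodule complexes. Passing to commutator quotients and using (F1), we see that antisymmetrisation is a quasi-isomorphism $(\mathrm{DR}(\mathcal P),0)\to(C(\mathcal P),b)$. The map $\mu$ is a left inverse of it. By (F2), $\mu:CP(\mathcal P)\to\mathrm{DR}(\mathcal P)$ is a quasi-isomorphism. ∎

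## 7. Proof of Theorem A

### 7.1. The definition of HA

We recall the definition from [MM1, §3]. Let $R$ be the free non-unital $V$-algebra on symbols $[a]$, for $a\in A$. Put $I=\ker(R\to A)$ and
$$U_l=R+\sum_{j\ge1}\pi^{-j}I^{lj}\subset R\otimes F.$$
Give $R\otimes F$ the bornology generated by the scalar multiples of the modules $Y^\diamond=\sum_{i\ge0}\pi^iY^{i+1}$, where $Y\subset U_l$ is a finitely generated $V$-submodule.

The $X$-complex of this bornological algebra is an inductive system of seminormed complexes. Completing each term gives $\mathbb{HA}(A)_l$. To obtain $\mathrm{HA}_*(A)$, one takes the homotopy limit over $l$, then the inductive limit, then homology. The inductive limit is the functor $\operatorname{Hom}(F,-)$, so it commutes with products. Thus
$$\mathrm{HA}_*(A)=H_*\big(\operatorname*{holim}_l\ \varinjlim\mathbb{HA}(A)_l\big).\tag{7.1}$$

Let $\Sigma\subset R$ be a finite set that contains every symbol occurring in its elements. Let $\gamma>1$ and $\lambda=|\pi|^{1/l}$. Consider the free $F$-algebra on the symbols in $\Sigma$, with the largest submultiplicative seminorm such that
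$$\|w\|\le\gamma\quad(w\in\Sigma),\qquad\|w\|\le\gamma\lambda\quad(w\in\Sigma\cap I).$$
Denote its completion by $\mathcal R_{\Sigma,\gamma,\lambda}$.

**Lemma 7.1.** *The bimodule $\Omega^1\mathcal R_{\Sigma,\gamma,\lambda}$ is free on the span of the symbols in $\Sigma$. Moreover, $\mathbb{HA}(A)_l$ is the inductive system $X(\mathcal R_{\Sigma,\gamma,\lambda})$, as $\Sigma$ grows and $\gamma\downarrow1$.*

*Proof.* The seminorm is equivalent to the gauge of the $V$-span $Z$ of the products $aw_1\cdots w_n$ with $|a|\gamma^n\lambda^m\le1$. Here $a\in F$, the $w_i$ lie in $\Sigma$, and $m$ of them lie in $I$.

Since $\Sigma$ is finite, the Leibniz rule and the ultrametric inequality show that the derivation $[a]\mapsto1\otimes[a]\otimes1$ is bounded on $Z$. This proves the first assertion. For the second, it remains to show that the scalar multiples of the modules $Z$ are cofinal in the bornology above.

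Given $Y$, write each of its generators as a sum of an element of $R$ and elements $\pi^{-j}w_1\cdots w_{lj}$ with $w_i\in I$. Put all the elements of $R$ that occur into $\Sigma$. For $\gamma$ close to $1$, the module $Y$ then has norm at most $|\pi|^{-1}$, and so does $Y^\diamond$.

Conversely, given $\Sigma$ and $\gamma$, choose an integer $L\ge1$ with $\gamma\ge|\pi|^{-2/L}$. Let $Y\subset U_l$ be spanned by the products $\pi^{-\lfloor m/l\rfloor}w_1\cdots w_n$ with $n\le L$.

Cut a generator $aw_1\cdots w_n$ of $Z$ into $i=\lceil n/L\rceil$ blocks of length at most $L$. The valuation of $a$ is at least $2n/L-m/l$. So the generator lies in $\pi^eY^i$ for an integer $e\ge2n/L-i>i-2$. Hence $Z\subset Y^\diamond$. ∎

### 7.2. Comparison with the tubes

Put $\mathcal T_{\theta,\lambda}=T_\lambda\mathcal P_{\theta,\lambda}$. Choose a lift $\tilde a\in P$ of each $a\in A$. Let
$$\alpha:R\to(\Omega^{\rm ev}P,\circ)$$
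be the homomorphism that sends $[a]$ to the $0$-form $\tilde a$.

For each $w\in R$ there is an $n$ such that $\alpha(w)$ has norm at most $\theta^n$ in $\mathcal T_{\theta,\lambda}$. If $w\in I$, the $0$-form part of $\alpha(w)$ lies in $J$, so we get a bound of the form $\theta^n\lambda$. Hence $\alpha$ induces a contractive homomorphism $\mathcal R_{\Sigma,\gamma,\lambda}\to\mathcal T_{\theta,\lambda}$ whenever $\theta$ is close enough to $1$.

**Proposition 7.2.** *The maps*
$$\alpha_\lambda:\varinjlim_{\Sigma,\gamma}H_*X(\mathcal R_{\Sigma,\gamma,\lambda})\to\varinjlim_\theta H_*X(\mathcal T_{\theta,\lambda})$$
*form an isomorphism of pro-vector spaces as $\lambda=|\pi|^{1/l}\uparrow1$.*

*Proof.* Fix $\lambda$. Put $\varepsilon=\lambda^{2/3}$ and $\xi=\lambda^{-1/3}$, and choose $K>1$ with $K^6\lambda\le\varepsilon$.

Apply Lemma 6.1 to the ideal $(y_1-f_1,\dots,y_s-f_s)\subset V[x,y]$, whose quotient is $P$. This gives elements $g_j$. Choose an index $\lambda'\ge\lambda^{1/3}$ so close to $1$ that, for the radii $(\theta,\lambda')$ with $\theta$ close to $1$, the lemma holds with constant $K$ and $\|g_j\|\le K$. Note that $\xi\varepsilon\le\lambda'$.

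*Step 1: a local inverse.* Fix such a $\theta$, and write $\mathcal S=\mathcal S_{\theta,\lambda'}$ and $\mathcal P=\mathcal P_{\theta,\lambda'}$. Put $X_0=[1]$ and $X_i=[x_i\bmod J]$. Define a linear map $o:F[x,y]\to R\otimes F$ by
$$o(x_1^{n_1}\cdots x_\nu^{n_\nu})=X_0X_1^{n_1}\cdots X_\nu^{n_\nu},$$
and by $o=0$ on monomials that involve some $y_j$. For $u\in V[x,y]$, the elements $o(u)$ and $\mathrm{pr}(u)$ have the same image in $A$. In particular $o(g_j)\in I$.

Let $\gamma\le\min(\theta,K)$. Let $\Sigma$ contain the $X_i$, their commutators, $X_0^2-X_0$, and the $o(g_j)$. Write $\mathcal R=\mathcal R_{\Sigma,\gamma,\lambda}$.

Then $o$ extends to a map $\mathcal S\to\mathcal R$ with $\|o\|\le K$. Reordering a product of two monomials, one relation at a time, gives $\|\omega_o\|\le K\lambda$.

For $u=\sum u_jg_j$ as in Lemma 6.1, we have
$$o(u)=\sum_j\big(\omega_o(u_j,g_j)+o(u_j)o(g_j)\big).$$
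So $\|o(u)\|\le K^3\lambda\|u\|$. By density, this holds for all $u\in\ker(\mathrm{pr})$.

By (L), $\mathrm{pr}$ has a linear section of norm at most $K$. Let $\ell:\mathcal P\to\mathcal R$ be its composite with $o$. The preceding estimates give
$$\|\ell\,\mathrm{pr}-o\|\le K^4\lambda,\qquad\|\omega_\ell\|\le K^6\lambda\le\lambda'.\tag{7.2}$$
By (U), $\ell$ extends to a bounded homomorphism $\beta:\mathcal T_{\theta,\lambda'}\to\mathcal R$.

*Step 2: the composite $\beta\alpha$.* Let $(\Sigma',\gamma')$ be given. Take any $\theta$ so close to $1$ that $\alpha:\mathcal R_{\Sigma',\gamma',\lambda'}\to\mathcal T_{\theta,\lambda'}$ is defined and $\|\tilde a\|_{\mathcal S}\le K$ for all symbols $[a]\in\Sigma'$.

In Step 1, let $\Sigma$ also contain $\Sigma'$ and the elements $o(\tilde a)-[a]\in I$ for these symbols. Take $\gamma$ with $\gamma^n\le\gamma'$, where $n\ge1$ bounds the degrees of the elements of $\Sigma'$. By (7.2), $\|\beta\alpha[a]-[a]\|\le\varepsilon$. Define a homomorphism by
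$$H[a]=[a]+t\,(\beta\alpha[a]-[a])\in\mathcal R\otimes F\langle t/\xi\rangle.$$
For $w\in\Sigma'$ we have $\|H(w)-w\|\le\gamma^n\xi\varepsilon\le\gamma'\lambda'$. So $H$ extends contractively to $\mathcal R_{\Sigma',\gamma',\lambda'}$.

By (H), $\beta\alpha$ induces the transition map on homology. Since $\theta$ may be arbitrarily close to $1$, the kernel of $\alpha_{\lambda'}$ maps to zero at level $\lambda$.

*Step 3: the composite $\alpha\beta$.* Start with any $\theta$ and $\beta$ as in Step 1. Choose $\theta''\le\theta$ so close to $1$ that $\alpha:\mathcal R\to\mathcal T_{\theta'',\lambda}$ is contractive. We also require that the $0$-forms $\alpha(X_0)-1$ and $\alpha(X_i)-x_i$ have norm at most $\varepsilon$. This is possible because they lie in $J$ and $\varepsilon>\lambda$.

Let $\ell_0:\mathcal P\to\mathcal T_{\theta'',\lambda}$ be restriction followed by the inclusion of $0$-forms. Then $\|\ell_0\|\le1$ and $\|\omega_{\ell_0}\|\le\lambda$.

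We claim that $\|\alpha o-\ell_0\mathrm{pr}\|\le\varepsilon$. It suffices to check this on monomials.

* On a monomial involving some $y_j$, the map $o$ vanishes, and restriction multiplies the norm by at most $\lambda/\lambda'\le\varepsilon$.
* On a monomial of degree $n$ in $x$, replace the factors $\alpha(X_0)$ and $\alpha(X_i)$ by $\ell_0(1)$ and $\ell_0(x_i)$ one at a time. Then combine the factors using the curvature bound for $\ell_0$. Each error has norm at most $\varepsilon\theta^n$.

The claim and (7.2) give $\|\alpha\ell-\ell_0\|\le\varepsilon$. So the linear map
$$\ell_0+t(\alpha\ell-\ell_0):\mathcal P\to\mathcal T_{\theta'',\lambda}\otimes F\langle t/\xi\rangle$$
has curvature of norm at most $\max(\lambda,\xi\varepsilon)\le\lambda'$.

By (U) and (H), $\alpha\beta$ induces the transition map on homology. Thus the cokernel of $\alpha_{\lambda'}$ maps to zero in the cokernel of $\alpha_\lambda$. Together with Step 2, this proves the proposition. ∎

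### 7.3. End of the proof

Since $\mu$ vanishes above degree $\nu$, the formula $\chi=\mu\circ c\Pi\circ X(\alpha)$ defines a map of towers of $\mathbb Z/2$-graded complexes
$$\chi:\varinjlim\mathbb{HA}(A)_l\longrightarrow\varinjlim_\theta\mathrm{DR}(\mathcal P_{\theta,\lambda}),\qquad\lambda=|\pi|^{1/l}.$$
On homology, it is the map of Proposition 7.2 followed by the maps of pro-vector spaces
$$\Big\{\varinjlim_\theta H_*X(T_\rho\mathcal P_{\theta,\eta})\Big\}_{\rho,\eta}\xrightarrow{c\Pi}\Big\{\varinjlim_\theta H_*CP_r(\mathcal P_{\theta,\eta})\Big\}_{r,\eta}\xrightarrow{\ \mu\ }\Big\{\varinjlim_\theta H_*\mathrm{DR}(\mathcal P_{\theta,\eta})\Big\}_\eta.$$
Here $\rho,\eta\uparrow1$ and $r\uparrow r_*$, and the diagonal $\rho=\eta=\lambda$ is cofinal in the first system.

The first arrow is a pro-isomorphism by Lemma 5.1, whose conditions on the radii do not depend on the algebra. By Proposition 6.2, the second arrow is an isomorphism at $(r,\eta)$ whenever $\eta$ is close enough to $1$, depending on $r$. Such pairs are cofinal.

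So $\chi$ induces a pro-isomorphism on homology, and hence isomorphisms on $\lim$ and $\lim^1$. By the Milnor exact sequence, it induces a quasi-isomorphism of homotopy limits. By (6.1) and (7.1), this is the isomorphism of Theorem A.

It remains to prove naturality. Let $\phi:A\to A'=P'/J'$ be a homomorphism, and lift it to $\Phi:P\to P'$. The map on rigid cohomology is induced by $\Phi$. The two composites in the naturality square come from the homomorphisms $R\to\Omega^{\rm ev}P'$ given by
$$[a]\mapsto\Phi(\tilde a)\qquad\text{and}\qquad[a]\mapsto\widetilde{\phi(a)}.$$
These agree modulo $J'$ on the symbols. The linear homotopy between them satisfies the estimates at the start of §7.2 when $\theta$ and $\xi$ are close to $1$. The chain homotopy in (H) is given by a single formula on $X(R\otimes F)$, so it commutes with all transition maps. The two composites therefore agree on the homology of the homotopy limits. Taking $\phi=\mathrm{id}$ shows that the isomorphism does not depend on the presentation or on the lifts. ∎

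## References

[Ba] A. Bauval, *Théorème d'Eilenberg–Zilber en homologie cyclique entière*, preprint (1998), posted on arXiv in 2016.

[BHM] M. Bökstedt, W. C. Hsiang, I. Madsen, *The cyclotomic trace and algebraic K-theory of spaces*, Invent. Math. 111 (1993).

[CCMT1] G. Cortiñas, J. Cuntz, R. Meyer, G. Tamme, *Nonarchimedean bornologies, cyclic homology and rigid cohomology*, Doc. Math. 23 (2018); arXiv:1708.00357.

[CCMT2] G. Cortiñas, J. Cuntz, R. Meyer, G. Tamme, *Weak completions, bornologies and rigid cohomology*, J. Geom. Phys. 129 (2018); arXiv:1712.08004.

[CMM] G. Cortiñas, R. Meyer, D. Mukherjee, *Non-Archimedean analytic cyclic homology*, Doc. Math. 25 (2020); arXiv:1912.09366.

[CQ] J. Cuntz, D. Quillen, *Cyclic homology and nonsingularity*, J. Amer. Math. Soc. 8 (1995).

[DP] A. Dold, D. Puppe, *Homologie nicht-additiver Funktoren. Anwendungen*, Ann. Inst. Fourier 11 (1961).

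[GK] E. Große-Klönne, *Rigid analytic spaces with overconvergent structure sheaf*, J. Reine Angew. Math. 519 (2000).

[HJ] C. E. Hood, J. D. S. Jones, *Some algebraic properties of cyclic homology groups*, K-Theory 1 (1987).

[Ka] D. Kaledin, *Co-periodic cyclic homology*, arXiv:1509.08784.

[Kh] M. Khalkhali, *Algebraic connections, universal bimodules and entire cyclic cohomology*, Comm. Math. Phys. 161 (1994).

[Lo] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.

[MM1] R. Meyer, D. Mukherjee, *Analytic cyclic homology in positive characteristic*, Ann. K-Theory 8 (2023); arXiv:2109.01470.

[MM2] R. Meyer, D. Mukherjee, *Local cyclic homology for nonarchimedean Banach algebras*, arXiv:2204.00508.

[St] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, Amer. Math. Soc., 1996.

[vR] A. C. M. van Rooij, *Non-Archimedean Functional Analysis*, Marcel Dekker, 1978.
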